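\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sa}{\mathsf a}
\renewcommand{\sb}{\mathsf b}
\newcommand{\eps}{\epsilon}
\newcommand{\Op}{O_\prec}

\title[Critical exponents for annihilating-coalescing systems]{Exact critical exponents for diffusion-limited annihilating-coalescing systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Particles of two types perform simple random walks on $\Z^d$ with jump rates $\lambda$ and $\mu$. Like particles coalesce and unlike particles annihilate. For every $d\ge3$ and all $\lambda,\mu>0$, we prove that there is exactly one critical initial density $p_c$, and we find the asymptotics of the particle densities and survival probabilities above, at and below it. The exponents vary continuously with $\mu/\lambda$. For example, the probability that a rate-$\lambda$ particle survives forever is asymptotic to a constant times $(p-p_c)^{1+\mu/\lambda}$. We also identify the near-critical scaling limit. The main step is a proof that the two types do not segregate.
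\end{abstract}

\maketitle

\section{Introduction}

The density of rate-one coalescing random walk on $\Z^d$, $d\ge3$, is asymptotic to $1/(\gamma t)$, where $\gamma$ is the probability that simple random walk never returns to its starting point \cite{BG}. This is the prediction of a mean-field rate equation, and van den Berg and Kesten \cite{BK1,BK2} showed how to derive that equation rigorously. For two-type annihilation $A+B\to\varnothing$, the rate equation fails in dimension three. Bramson and Lebowitz \cite{BL} proved that, with equal densities and jump rates, the density has order $t^{-\min(d/4,1)}$. The cause is that the types segregate into large domains when $d<4$. Unequal jump rates were studied in \cite{CRS,JJLS}, and Bou-Rabee and Panagiotis \cite{BP} recently obtained critical exponents for the case of stationary $B$-particles.

Ahn, Junge, Lyu, Reeves, Richey and Sivakoff \cite{AJL} combined the two reactions in their \emph{diffusion-limited annihilating-coalescing system} (DLACS), where like particles coalesce up to a cap. They defined a critical density implicitly. They showed that the survival of $A$-particles changes there if $B$-coalescence is capped, if $B$-particles are stationary, or if two independent walks meet almost surely. Their first question concerns the remaining case. It includes the uncapped system
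\begin{equation}\label{rules}
A+A\to A,\qquad B+B\to B,\qquad A+B\to\varnothing
\end{equation}
on $\Z^d$, $d\ge3$, with both types moving. They found the asymptotic density of \eqref{rules} when the rates and the initial densities are equal, in which case the system is a random thinning of coalescing random walk.

The reactions \eqref{rules} appeared earlier in physics. Krapivsky \cite{Kra} and Ben-Naim and Krapivsky \cite{BNK} analyzed their rate equations and found exponents that depend on the parameters; see also \cite{dC}, and \cite{KBR,RZ} for related models. The closest rigorous work on such exponents is that of Tribe and Zaboronski \cite{TZ}. They derive rate equations and decay exponents in $d\ge3$ for the system $A+A\to A$, $B+A\to A$. There the $A$-particles evolve autonomously, and there is no phase transition.

We determine the phase diagram and the critical exponents of \eqref{rules} for all $d\ge3$ and all positive jump rates. The obstacle is that each type removes the other, so a local excess of one type reinforces itself. The same instability that makes the transition sharp could therefore lead to segregation, as it does in \cite{BL}. We show that diffusion averages out these fluctuations faster than the reactions amplify them.

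\subsection{Process description}
Fix $d\ge3$ and $\lambda,\mu>0$. The state is $\xi_t\in\{-1,0,1\}^{\Z^d}$, where $1$ is an $A$-particle and $-1$ is a $B$-particle. Initially the sites are independent, equal to $1$ with probability $p$ and to $-1$ otherwise. Every oriented edge $(x,y)$ carries independent Poisson processes of \emph{$A$-arrows} and \emph{$B$-arrows}, with rates $\lambda/2d$ and $\mu/2d$. If $\xi(x)=1$ at an $A$-arrow, then $\xi(x)$ becomes $0$ and $\xi(y)$ becomes $\min(\xi(y)+1,1)$. The $B$-arrows act symmetrically. This is the DLACS of \cite{AJL} with $M=N=\infty$, $\lambda_A=\lambda$ and $\lambda_B=\mu$.

\subsection{Key quantities}
Write $A_t$ and $B_t$ for the sets of $A$- and $B$-particles, and also for their indicator functions. Their densities are $a(t)=\E A_t(0)$ and $b(t)=\E B_t(0)$. Given that the origin starts with an $A$-particle, let $\theta_A(t)$ be the probability that its cluster has not been annihilated by time $t$. Define $\theta_B(t)$ in the same way.

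Following \cite{AJL}, let $V_T$ be the occupation time of the origin by $A$-particles up to time $T$, and let $W_T$ be the same with each cluster weighted by its size. By translation invariance,
\[
\E V_T=\int_0^Ta(t)\,dt,\qquad \E W_T=p\int_0^T\theta_A(t)\,dt.
\]
We set
\[
\nu=\lambda+\mu,\qquad \Lambda=\lambda^2+\lambda\mu+\mu^2,\qquad \kappa=\lambda\mu/\Lambda .
\]
The rate equations are
\begin{equation}\label{ode}
\sa'=-\gamma\,\sa(\lambda\sa+\nu\sb),\qquad \sb'=-\gamma\,\sb(\mu\sb+\nu\sa).
\end{equation}
Finally, $P_w$ denotes both the semigroup and the kernel of rate-one simple random walk.

\subsection{Results}
In the first three theorems, each $C$ is a positive constant that may change from one formula to the next. In statements about a fixed $p$, it may depend on $p$.

\begin{theorem}\label{main}
There is a $p_c\in(0,1)$ such that the following hold as $t\to\infty$.
\begin{enumerate}
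\item If $p_c<p<1$, then $\theta_A(\infty)>0$ and
\[
a(t)\sim\frac1{\gamma\lambda t},\qquad b(t)\sim Ct^{-1-\mu/\lambda},\qquad \theta_B(t)\sim Ct^{-1-\mu/\lambda}.
\]
\item If $p=p_c$, then
\[
a(t)\sim\frac{\lambda}{\gamma\Lambda t},\quad b(t)\sim\frac{\mu}{\gamma\Lambda t},\quad
\theta_A(t)\sim Ct^{-\mu\nu/\Lambda},\quad \theta_B(t)\sim Ct^{-\lambda\nu/\Lambda}.
\]
\item If $0<p<p_c$, then $\theta_B(\infty)>0$ and
\[
b(t)\sim\frac1{\gamma\mu t},\qquad a(t)\sim Ct^{-1-\lambda/\mu},\qquad \theta_A(t)\sim Ct^{-1-\lambda/\mu}.
\]
\end{enumerate}
\end{theorem}

The mass transport identity in \cite{AJL} expresses the critical value defined there as $\sup\{p:\theta_B(\infty)>\theta_A(\infty)\}$, so the two definitions agree. Theorem~\ref{main} thus answers \cite[Question 1]{AJL} for the uncapped system on $\Z^d$. If $\lambda=\mu$, then $p_c=1/2$ by symmetry, and (2) recovers the factor $2/3$ of \cite[Theorem 4]{AJL} for $d\ge3$.

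Our second result describes the system near $p_c$.

\begin{theorem}\label{near}
We have
\begin{align*}
\theta_A(\infty)&\sim C(p-p_c)^{1+\mu/\lambda}\quad\text{as }p\downarrow p_c,\\
\theta_B(\infty)&\sim C(p_c-p)^{1+\lambda/\mu}\quad\text{as }p\uparrow p_c .
\end{align*}
Moreover, there is a $K_0>0$ such that, with $t_p=(K_0|p-p_c|)^{-1/\kappa}$,
\[
t_p\big(a(zt_p),b(zt_p)\big)\to\big(\sa^\pm(z),\sb^\pm(z)\big)\quad\text{as }p\to p_c\pm,
\]
locally uniformly in $z>0$. Here $(\sa^\pm,\sb^\pm)$ is the unique solution of \eqref{ode} on $(0,\infty)$ with $\gamma z(\sa,\sb)\to(\lambda,\mu)/\Lambda$ and $\gamma z(\mu\sa-\lambda\sb)\sim\pm z^\kappa$ as $z\downarrow0$.
\end{theorem}

We also obtain the asymptotics of the occupation times studied in \cite{AJL}.

\begin{theorem}\label{occ}
At $p=p_c$ we have $\E V_T\sim\frac{\lambda}{\gamma\Lambda}\log T$ and $\E W_T\sim CT^{\lambda^2/\Lambda}$. For $p<p_c$, both $\E V_\infty$ and $\E W_\infty$ are finite, and as $p\uparrow p_c$,
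\[
\E V_\infty\sim\frac1{\gamma\mu}\log\frac1{p_c-p},\qquad \E W_\infty\sim C(p_c-p)^{-\lambda/\mu}.
\]
\end{theorem}

All of this rests on the following statement. It says that the system is homogeneous even on scales much shorter than $\sqrt t$.

\begin{theorem}\label{local}
There is a $c_0\in(0,1/20]$ such that, for every $K>0$, uniformly in $p\in[0,1]$ and $w\ge t^{1-c_0}$,
\[
\P\Big(|P_wA_t(0)-a(t)|+|P_wB_t(0)-b(t)|>t^{-1-c_0}\Big)=O(t^{-K}).
\]
\end{theorem}

\subsection{Further questions}
Our proofs use transience throughout. The heuristics of \cite{BNK,RZ} suggest logarithmic corrections on $\Z^2$ and different exponents on $\Z$.

\begin{question}
What are the analogues of Theorems \ref{main} and \ref{near} for $d=1,2$?
\end{question}

We do not treat finite caps, and we do not compute $p_c$ when $\lambda\ne\mu$. The rate equations suggest its value in high dimension.

\begin{question}
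Does $p_c\to\lambda/(\lambda+\mu)$ as $d\to\infty$?
\end{question}

\subsection{Overview of proofs}
Over times slightly shorter than the age of the system, a particle rarely has two collisions. This observation underlies \cite{BK1,BK2}. We use it to show that, between times $s$ and $t=s^{1+\zeta}$, the local densities follow a deterministic reaction-diffusion scheme with random initial data. The data have dependence range about $\sqrt s$.

The central estimate is Lemma~\ref{energy}. It bounds the squared sensitivity of the scheme to its data by a factor $(t/s)^{4/9}$, around an arbitrary solution and for every ratio of the rates. Spatial averaging gains a factor $(s/t)^{d/2-1}$. Since $4/9<1/2$, Theorem~\ref{local} follows for all $d\ge3$.

The error probability in Theorem~\ref{local} is smaller than any power of $t$, so homogeneity persists when we condition on the survival of a marked particle. This yields rate equations with small \emph{relative} errors. We apply this in particular to a tracer, as used in \cite{BL,CRS,AJL}, whose survival probability gives the derivatives of $a$ and $b$ in $p$. The remaining theorems then follow by analyzing a saddle point of \eqref{ode}.

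From now on, constants depend only on $d,\lambda,\mu$ unless stated otherwise. There is always a large parameter, usually $s$. A quantity is \emph{negligible} if it is $O(s^{-K})$ for every $K$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Borrowing notation from random matrix theory, we write $X\prec Y$ or $X=\Op(Y)$ if, for every $\eta>0$, $|X|\le s^\eta Y$ w.o.p. These statements are uniform in $p$, in the sites, and in the configurations involved, so we may take union bounds over polynomially many of them. Our variables have polynomially bounded moments, so such bounds pass to $L^q$ norms up to negligible errors. We use the standard estimates
\begin{gather*}
P_w(x)\le C(1+w)^{-d/2}e^{-c|x|/\sqrt{1+w}},\\
\|\nabla P_w\|_\infty\le Cw^{-(d+1)/2},\qquad \|\nabla P_w\|_1\le Cw^{-1/2}.
\end{gather*}

\section{Proof of Theorem \ref{local}}

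We begin with the basic coupling.

\begin{lemma}\label{couple}
\textup{(a)} Let $\xi$ and $\xi'$ use the same arrows. If $\xi_0\le\xi_0'$, then $\xi_t\le\xi_t'$. Also, $\sum_x|\xi_t(x)-\xi'_t(x)|$ is nonincreasing.

\textup{(b)} Let $\xi'$ be obtained from $\xi$ by deleting some initial particles and arrows at distance more than $R$ from $x$. Then $\P(\xi_t(x)\ne\xi'_t(x))\le Ct^Ce^{-cR/\sqrt t}$ for $t\ge1$.
\end{lemma}

\begin{proof}
An $A$-arrow from $y$ to $z$ replaces $(\xi(y),\xi(z))$ by
\[
\big(\min(\xi(y),0),\ \min(\xi(z)+A(y),1)\big),
\]
which is a monotone map. It lowers $|\xi-\xi'|$ at $y$ by exactly $|A(y)-A'(y)|$, and raises it at $z$ by at most this amount. The same holds for $B$-arrows. This proves (a).

For (b), let $f(y)=\exp(-\sqrt{1+|y-x|^2/t})$, so that $|\Delta f|\le Cf/t$. By the preceding paragraph, the common arrows give $\Sigma=\sum_y f(y)|\xi(y)-\xi'(y)|$ a drift of at most $C\Sigma/t$. The initial value of $\Sigma$ and the drift due to the deleted arrows are each at most $C\sum_{|y-x|\ge R-2}f(y)$. Apply Gronwall's inequality.
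\end{proof}

Put $\rho=s^{1/(2d)}$ and $L=(\log s)^5$. A particle is \emph{crowded} if another particle lies within distance $\rho$ of it. A configuration $(A,B)$ contained in a ball of radius $s^5$ is \emph{$s$-regular} if it satisfies the following, where $C_0$ is a large constant.
\begin{itemize}
\item[(R1)] Every ball of radius $R\ge1$ contains at most $L(1+R^d/s)$ particles, and at most $L(1+R^ds^{-3/2})$ crowded particles.
\item[(R2)] $P_wA\le C_0/s$ and $P_wB\le C_0/s$ for all $w\ge s^{3/4}$.
\end{itemize}

\begin{lemma}\label{regular}
For any initial configuration and any $\tau\ge s/2$, the restriction of $\xi_\tau$ to a given ball of radius $s^5$ is $s$-regular w.o.p.
\end{lemma}

\begin{proof}
Let $\bar A$ and $\bar B$ be the independent coalescing random walks that start with all sites occupied and follow the $A$- and $B$-arrows. Then $A_\tau\subseteq\bar A_\tau$ and $B_\tau\subseteq\bar B_\tau$, and both have density at most $C/\tau$ by \cite{BG}.

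Coalescing random walk is negatively correlated \cite{Arr,BK2}: the probability that $n$ distinct sites are occupied is at most the $n$th power of the density. We recall why. By duality, this is the probability that $n$ given opinions survive in the voter model. Consider the product of their conditional survival probabilities. A transition that changes two factors raises one and lowers the other, so the product is a supermartingale.

It follows that any $n$ distinct sites all lie in $\bar A_\tau\cup\bar B_\tau$ with probability at most $(C/s)^n$. Whenever events $E_i$ satisfy such a product bound $\pi^n$, expanding the product gives, for weights $f_i\ge0$,
\begin{equation}\label{chernoff}
\E\exp\Big(\sum_i f_i\mathbf 1_{E_i}\Big)\le\exp\Big(\pi\sum_i(e^{f_i}-1)\Big).
\end{equation}
Taking $f=1$ on a ball shows that it contains at most $(\log s)^2(1+R^d/s)$ particles w.o.p. Taking $f=cw^{d/2}P_w(x-\cdot)$ with $w=s^{3/4}$ gives (R2) for this $w$, with failure probability $e^{-cs^{1/8}}$ at each site. Larger $w$ follow from the semigroup property.

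For crowded particles, take $2^d$ shifted partitions of $\Z^d$ into cubes of side $4\lceil\rho\rceil$, such that any two sites within distance $\rho$ share a cube. Within one partition, the events that a cube contains at least two particles satisfy the product bound with $\pi=C\rho^{2d}/s^2=C/s$. By \eqref{chernoff}, w.o.p.\ at most $(\log s)^2(1+R^ds^{-3/2})$ such cubes meet a given ball of radius $R$. Each contains at most $C(\log s)^2$ particles. A union bound finishes the proof.
\end{proof}

Information travels along chains of arrows. So, w.o.p., restricting the configuration to a ball of radius $s^5$ has no effect in the ball of half that radius for the next $s$ units of time. We make such restrictions without comment.

Starting from an $s$-regular configuration, give each particle $x$ an independent \emph{free path} $S^x$, a simple random walk with the jump rate $\lambda_x$ of its type. Give it also an independent uniform \emph{bravery}. As in \cite{AJL}, the process can be realized by letting each particle follow its free path until it is annihilated or coalesces with a braver particle. For $s^{11/12}\le h\le s$, the \emph{meeting graph} joins $x$ and $y$, written $x\sim y$, if their free paths meet during $[0,h]$. Let $m_A(x)$ and $m_B(x)$ be the expected numbers of neighbors of $x$ of each type. Note that all displacements up to time $h$ are $\prec\sqrt h$.

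\begin{lemma}\label{meet}
We have $\max_x\deg x\prec1$. If $x$ is not crowded, then the following hold.
\begin{itemize}
\item[(a)] $\E\deg x\prec h/s$, and the component of $x$ has three or more vertices with probability $\prec(h/s)^2$.
\item[(b)] For $s^{11/12}\le u\le\lambda_xh$,
\[
m_A(x)=\gamma\int_u^{(\lambda_x+\lambda)h}P_wA(x)\,dw+\Op(u/s),
\]
and the same holds for $m_B$, with $B$ and $\mu$ in place of $A$ and $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
By (R1), for all $w\ge0$,
\begin{equation}\label{sup}
\|P_w(A+B)\|_\infty\prec(1+w)^{-d/2}+1/s.
\end{equation}
Given $S^x$, the events $\{y\sim x\}$ are independent. Let $Q_x$ be the sum of their conditional probabilities. A meeting occurs when one of the two paths jumps onto the other, and $S^x$ makes $\prec1$ jumps in each unit of time. By \eqref{sup}, meetings during $[w,w+1]$ therefore contribute $\prec(1+w)^{-d/2}+1/s$ to $Q_x$. Summing gives $Q_x\prec1$, and hence $\deg x\prec1$.

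If $x$ is not crowded, then meetings before time $\rho^2s^{-\eta}$ have negligible probability. Since $\rho^{2-d}\le s^{-1/6}$, we get $Q_x\prec\rho^{2-d}+h/s\prec h/s$.

There are three ways for the component of $x$ to have at least three vertices. First, $\P(\deg x\ge2)\le\E Q_x^2\prec(h/s)^2$. Second, $x$ may meet an uncrowded $y$ that meets a third particle. This has probability at most
\[
\sum_{y\text{ uncrowded}}\E[\mathbf 1\{x\sim y\}Q_y]\prec(h/s)^2.
\]
Third, $x$ may meet a crowded $y$. We have $\P(x\sim y)\le C|x-y|^{2-d}$, and this probability is negligible when $|x-y|>s^\eta\sqrt h$. Summing over dyadic distances from $\rho$ upward and using (R1) gives
\[
\sum_{y\text{ crowded}}\P(x\sim y)\prec\rho^{2-d}+hs^{-3/2}\prec s^{-1/6}\le(h/s)^2.
\]
This proves (a).

For (b), let $e(w)$ be the probability that a rate-one walk started next to the origin avoids it for time $w$. Then $0\le e(w)-\gamma\le C(1+w)^{-1/2}$. Put $h'=(\lambda_x+\lambda)h$ and $A'=A\setminus\{x\}$. A last-exit decomposition for the difference of two paths gives
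\[
m_A(x)=P_{h'}A'(x)+\int_0^{h'}e(h'-w)P_wA'(x)\,dw .
\]
The first term is $\prec1/s$. As above, the integral over $w\le u$ is $\prec\rho^{2-d}+u/s\prec u/s$. For $w\ge u$, replacing $e$ by $\gamma$ costs $\Op(s^{-1/2})$, and replacing $A'$ by $A$ costs $O(u^{-1/2})$.
\end{proof}

We use the following form of the Efron--Stein moment inequality; compare \cite{BBLM}.

\begin{lemma}\label{ES}
Let $F$ and $F_1,F_2,\dots$ be integrable functions of independent variables $\omega_1,\omega_2,\dots$, where $F_i$ does not depend on $\omega_i$. For $2\le q<\infty$,
\[
\|F-\E F\|_q\le C_q\Big\|\Big(\sum_i(F-F_i)^2\Big)^{1/2}\Big\|_q .
\]
\end{lemma}

\begin{proof}
Let $\E_i$ be conditional expectation given $\omega_1,\dots,\omega_i$. The martingale differences of $F$ are $\E_i(F-F_i)-\E_{i-1}(F-F_i)$. Apply Burkholder's inequality, followed by Stein's inequality $\|(\sum(\E_iY_i)^2)^{1/2}\|_q\le C_q\|(\sum Y_i^2)^{1/2}\|_q$ from \cite[Chapter IV]{Stein}.
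\end{proof}

We now fix the scales
\[
\eps=\frac1{1000d},\quad T=s^{0.99},\quad k=Ts^{-\eps},\quad h\in[Ts^{-2\eps},2Ts^{-2\eps}],\quad u=Ts^{-3\eps}.
\]
For a pair of nonnegative functions on $\Z^d$, let $\Psi$ be the map that runs \eqref{ode} at each site for time $h$, and then applies $P_{\lambda h}$ to the first function and $P_{\mu h}$ to the second.

\begin{lemma}\label{step}
For $s\le\tau\le s^2$ and $z\in\Z^d$,
\[
(P_kA_{\tau+h},P_kB_{\tau+h})(z)=\Psi(P_kA_\tau,P_kB_\tau)(z)+\Op(hs^{-2-\eps/4}).
\]
\end{lemma}

\begin{proof}
We treat the first coordinate.

\emph{Step 1: expansion in collisions.} Start from an $s$-regular configuration $(A,B)$. Let $(w,h')$ be either $(u,T)$ or $(k,h)$, and put $f=P_w(z-\cdot)$. In the meeting graph for time $h'$, let $N_x$ count the neighbors of $x\in A$ that are $B$-particles or braver $A$-particles. If the component of $x$ has at most two vertices, then $1-N_x$ is the indicator that $x$ is still following its free path at time $h'$. Hence $|P_wA_{h'}(z)-Z_1|\le Z_2$, where
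\begin{align*}
Z_1&=\sum_{x\in A}f(S^x_{h'})(1-N_x),\\
Z_2&=\sum_{x\in A}f(S^x_{h'})\deg(x)\,\mathbf 1\{\text{the component of $x$ has $\ge3$ vertices}\}.
\end{align*}
For every $\eta>0$, particles that start farther than $s^\eta\sqrt{w+h'}$ from $z$ have a negligible effect on these sums. So only $\prec(w+h')^{d/2}/s$ particles matter.

Deleting one particle changes only the terms within graph distance two of it. It therefore changes $Z_1$ and $Z_2$ by $\prec u^{-d/2}$. By Lemma~\ref{ES},
\[
Z_i-\E Z_i\prec u^{-d/2}T^{d/4}s^{-1/2}\le s^{-6/5}.
\]
The terms with $x$ crowded total $\prec u^{-d/2}(1+T^{d/2}s^{-3/2})\prec s^{-6/5}$. For the other terms of $\E Z_2$ we use Lemma~\ref{meet}(a). This gives
\begin{equation}\label{expand}
\begin{split}
P_wA_{h'}(z)=P_{w+\lambda h'}A(z)&-{\sum_x}'\,\E[f(S^x_{h'})N_x]\\
&+\Op\big(s^{-6/5}+(1+h'/w)^{d/2}h'^2s^{-3}\big),
\end{split}
\end{equation}
where $\sum'$ runs over the uncrowded $x\in A$.

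\emph{Step 2: local flatness.} Apply \eqref{expand} from time $\tau-T$ with $(w,h')=(u,T)$. The sum $\sum'$ is $\prec(T/u)^{d/2}Ts^{-2}\le s^{-1-\eps}$. Hence
\[
P_uA_\tau=P_{u+\lambda T}A_{\tau-T}+\Op(s^{-1-\eps})
\]
at each site. By (R2), the first function on the right has gradient at most $CT^{-1/2}/s$. Now apply $P_{w-u}$ to both sides. We find that, w.o.p., for all $w\in[u,k]$ and $|x-z|\le s^{\eps/8}\sqrt k$,
\begin{equation}\label{flat}
|P_wA_\tau(x)-P_kA_\tau(z)|\le s^{-1-\eps/4}.
\end{equation}
The same holds for $B$.

\emph{Step 3: the reaction term.} Condition on an $s$-regular $\xi_\tau$ satisfying \eqref{flat}, and write $\tilde a=P_kA_\tau$ and $\tilde b=P_kB_\tau$. Use \eqref{expand} with $(w,h')=(k,h)$. We have $f(S^x_h)=f(x)+\Op(s^{-\eps/2}k^{-d/2})$, so replacing $f(S^x_h)$ by $f(x)$ in $\sum'$ costs $\Op(hs^{-2-\eps/2})$. For the particles that matter, Lemma~\ref{meet}(b) and \eqref{flat} give
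\[
\E N_x=\tfrac12m_A(x)+m_B(x)=\gamma h(\lambda\tilde a+\nu\tilde b)(z)+\Op(hs^{-1-\eps/4}).
\]
Also $\sum'f(x)=\tilde a(z)+\Op(s^{-6/5})$. Therefore
\[
P_kA_{\tau+h}(z)=P_{\lambda h}\tilde a(z)-\gamma h\,\tilde a(\lambda\tilde a+\nu\tilde b)(z)+\Op(hs^{-2-\eps/4}).
\]
By (R2), $\tilde a$ and $\tilde b$ are at most $C/s$ and have gradients at most $Ck^{-1/2}/s$. So the first two terms on the right equal the first coordinate of $\Psi(\tilde a,\tilde b)(z)$, up to $O(h^2s^{-3}+hs^{-2}\sqrt{h/k})$.
\end{proof}

The next two lemmas are deterministic. Let $t=s^{1+\zeta}$, where $\zeta\in(0,1)$ is fixed later, and choose $h$ so that $(t-s)/h$ is an integer. A \emph{solution} is a pair $(\sa_\tau,\sb_\tau)_{s\le\tau\le t}$ of nonnegative functions on $\Z^d$ with $\sa_s,\sb_s\le C_0/s$ that evolves as follows. It obeys \eqref{ode} at each site, except that the \emph{diffusion step} $(P_{\lambda h},P_{\mu h})$ is applied at times $s+h,s+2h,\dots,t$. Thus its values at these times are iterates of $\Psi$. Since $\sa'\le-\gamma\lambda\sa^2$ and $\sb'\le-\gamma\mu\sb^2$, we have $\sa_\tau,\sb_\tau\le C/\tau$.

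A small perturbation $(\sa+f,\sb-g)$ obeys the linearized system
\begin{equation}\label{lin}
f'=-\gamma(2\lambda\sa+\nu\sb)f+\gamma\nu\sa g,\qquad
g'=-\gamma(2\mu\sb+\nu\sa)g+\gamma\nu\sb f,
\end{equation}
with the same diffusion steps. This system preserves positivity. Define $\varphi_\tau,\psi_\tau\ge0$ by requiring
\[
f_t(0)+g_t(0)=\sum_x\big(\varphi_\tau f_\tau+\psi_\tau g_\tau\big)(x)
\]
for all solutions of \eqref{lin} on $[\tau,t]$.

Consider any linear system with these diffusion steps whose coefficients are bounded by $C/\tau$. Comparing it with a system that has constant coefficients gives the following smoothing property.
\begin{itemize}
\item[(S)] For $\tau\ge2s$, the kernel of the evolution from $\tau/2$ to $\tau$ is bounded by a mixture of the kernels $P_w$, $w\ge c\tau$, with total mass at most $C$.
\end{itemize}

\begin{lemma}\label{energy}
Every solution satisfies
\[
\sum_x(\sa_s\varphi_s^2+\sb_s\psi_s^2)(x)\le C(t/s)^{4/9}t^{-1-d/2}.
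\]
\end{lemma}

\begin{proof}
By symmetry, assume $\lambda\ge\mu$. Put $\beta=\nu/\lambda\in(1,2]$ and $m=\mu/\nu=1-1/\beta$. Let $\sigma=\tau-s+s_0$ with $s_0=s/(1+2\gamma\lambda C_0)$, so that $\sigma$ is comparable to $\tau$. Set
\[
\alpha=\gamma\lambda\sigma\sa,\qquad y=\gamma\nu\sigma\sb .
\]
Between diffusion steps, with a dot denoting $\sigma\,d/d\sigma$,
\begin{align*}
\dot\alpha&=\alpha(1-\alpha-y),& \dot\varphi&=(2\alpha+y)\varphi-y\psi,\\
\dot y&=y(1-my-\beta\alpha),& \dot\psi&=(2my+\beta\alpha)\psi-\beta\alpha\varphi .
\end{align*}
Initially $\alpha\le1/2$. At all times $\alpha\le1$ and $y\le C$.

We will find a smooth concave function $J\ge0$ on $[0,1]$, with $J(\alpha)\ge c\alpha$ on $[0,1/2]$, for which
\[
\mathcal E_\tau=\sigma^{-5/9}\sum_x\big(J(\alpha)\varphi^2+y\psi^2\big)
\]
is nondecreasing. This proves the lemma. Indeed, $\mathcal E_s\ge cs^{4/9}\sum(\sa_s\varphi_s^2+\sb_s\psi_s^2)$, while (S) gives $\mathcal E_{t/2}\le Ct^{-5/9-d/2}$.

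Consider first a diffusion step, with $P=P_{\lambda h}$. If $\alpha$ is the value before the step and $\varphi$ the value after it, then the other two values are $P\alpha$ and $P\varphi$. By Jensen's inequality and the symmetry of $P$,
\[
\sum J(\alpha)(P\varphi)^2\le\sum P[J(\alpha)]\,\varphi^2\le\sum J(P\alpha)\varphi^2 .
\]
The term $y\psi^2$ is treated in the same way. So diffusion steps do not decrease $\mathcal E$.

Between these steps, each site contributes to $\dot{\mathcal E}$ the amount $\sigma^{-5/9}$ times
\[
(\Pi_0+y\Pi_1)\varphi^2+y(\tfrac49+\beta\alpha+3my)\psi^2-2y(J+\beta\alpha)\varphi\psi,
\]
where
\[
\Pi_0=(4\alpha-\tfrac59)J+\alpha(1-\alpha)J',\qquad \Pi_1=2J-\alpha J'.
\]
This quadratic form is nonnegative if $\Pi_0,\Pi_1\ge0$ and
\begin{equation}\label{disc}
(\Pi_0+y\Pi_1)(\tfrac49+\beta\alpha+3my)\ge y(J+\beta\alpha)^2 .
\end{equation}

Suppose that $\beta>4/3$, and take $J=\beta\alpha$. Then $\Pi_0=\beta\alpha(\frac49+3\alpha)$ and $\Pi_1=\beta\alpha$. Here $9m>9/4>\beta$, so the Cauchy--Schwarz inequality gives
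\[
(y+3\alpha)(\beta\alpha+3my)\ge\alpha y\big(\sqrt\beta+3\sqrt m\big)^2\ge4\beta\alpha y .
\]
This implies \eqref{disc}.

Suppose that $\beta\le4/3$. Take $J=\beta G$ with the concave function
\[
G(\alpha)=\frac{3\alpha(1-\alpha)}{1+3\alpha}.
\]
We have $G'=3(1-2\alpha-3\alpha^2)/(1+3\alpha)^2$ and $G+\alpha=4\alpha/(1+3\alpha)$. Expanding gives the identities
\begin{align*}
(4\alpha-\tfrac23)G+\alpha(1-\alpha)G'&=\frac{\alpha(1-\alpha)(1+27\alpha^2)}{(1+3\alpha)^2},\\
(2G-\alpha G')(\tfrac13+\alpha)-(G+\alpha)^2&=\frac{\alpha(1-\alpha)(1-3\alpha)^2}{(1+3\alpha)^2}.
\end{align*}
The first shows that $\Pi_0\ge0$. The second shows that $\Pi_1\ge0$ and, since $4/9\ge\beta/3$, that $\Pi_1(\frac49+\beta\alpha)\ge(J+\beta\alpha)^2$. This implies \eqref{disc}.
\end{proof}

\begin{lemma}\label{erase}
Fix $\eta>0$ and a cube $Q$ of side at most $4s^{1/2+\eta}$. Let $(\sa,\sb)$ be a solution, and let $(\tilde\sa,\tilde\sb)$ be the solution obtained by setting its initial data to zero on $Q$. For large $s$,
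\[
|\sa_t(0)-\tilde\sa_t(0)|+|\sb_t(0)-\tilde\sb_t(0)|\le Cs^{C\eta}\sum_{x\in Q}(\sa_s\varphi_s+\sb_s\psi_s)(x).
\]
\end{lemma}

\begin{proof}
Between diffusion steps, $f=\tilde\sa-\sa$ and $g=\sb-\tilde\sb$ satisfy
\begin{equation}\label{diff}
\begin{split}
f'&=-\gamma\big(\lambda(\sa+\tilde\sa)+\nu\tilde\sb\big)f+\gamma\nu\sa g,\\
g'&=-\gamma\big(\mu(\sb+\tilde\sb)+\nu\sa\big)g+\gamma\nu\tilde\sb f .
\end{split}
\end{equation}
So $\|f\|_1+\|g\|_1$ is nonincreasing, and it is at most $Cs^{d/2-1+d\eta}$. Let $D_\tau=\|f_\tau\|_\infty+\|g_\tau\|_\infty$. We always have $D_\tau\le C/\tau$. For $\tau\ge2s$, property (S) gives $D_\tau\le C\tau^{-d/2}s^{d/2-1+d\eta}$. Splitting the integral at $s^{1+6\eta}$ and using $d\ge3$, we get
\[
\int_s^tD_\tau\,d\tau\le C(1+\eta\log s).
\]
Write $\tilde\sb f=\sb f-fg$ in the last term of \eqref{diff}. Then \eqref{diff} differs from \eqref{lin} only in its diagonal coefficients, and only by $O(D_\tau)$. Hence $(|f|,|g|)$ is at most $\exp(C\int D)$ times the solution of \eqref{lin} started from $(|f_s|,|g_s|)$. The definition of $\varphi$ and $\psi$ gives the claim.
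\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Partition $\Z^d$ into cubes of side $\ell=\lceil s^{1/2+\eta}\rceil$, where $\eta>0$ is fixed later. For a cube $Q$, let $Q^*$ be the union of the $3^d$ cubes around it, including $Q$. Let $\omega_Q$ consist of the initial types in $Q$ and the arrows leaving sites of $Q$ up to time $s$. These variables are independent. Let $(A^Q,B^Q)$ be the process that uses only the initial particles and arrows in $Q^*$. For $x\in Q$, set
\[
\sa_s(x)=\min\big(P_kA^Q_s(x),C_0/s\big),\qquad \sb_s(x)=\min\big(P_kB^Q_s(x),C_0/s\big).
\]
By Lemmas \ref{couple}(b) and \ref{regular}, these data differ from $(P_kA_s,P_kB_s)$ by $\Op(s^{-10})$ at each site. Let $(\sa,\sb)$ be the solution with these data.

We compare this solution with the particle system at the times $\tau=s+nh$. Truncate $P_kA_\tau$ and $P_kB_\tau$ at $2C_0/\tau$. For small $\zeta$ we have $k\ge t^{3/4}$. So, by Lemma~\ref{regular} with parameter $\tau$, w.o.p.\ the truncation changes nothing within distance $2t^2$ of the origin. Use the norm $\sup_ze^{-|z|/t}|\cdot|$, in which bounded errors at $|z|>t^2$ are negligible. On pairs bounded by $C/\tau$, the map $\Psi$ has Lipschitz constant $1+Ch/\tau$ in this norm. Iterating Lemma~\ref{step} gives
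\begin{equation}\label{hydro}
P_kA_t(0)-\sa_t(0)\prec(t/s)^C\,t\,s^{-2-\eps/4},
\end{equation}
where $C$ does not depend on $\zeta$ or $\eta$. Fix $\zeta$ so small that the right side is at most $t^{-1}s^{-\eps/8}$.

Let $F=\sa_t(0)$, and let $F_Q$ be its value when the initial data are set to zero on $Q^*$. Then $F_Q$ does not depend on $\omega_Q$. By Lemma~\ref{erase}, the Cauchy--Schwarz inequality and Lemma~\ref{energy}, we have the deterministic bound
\begin{align*}
\sum_Q(F-F_Q)^2&\le Cs^{C\eta}\,\frac{\ell^d}s\sum_x(\sa_s\varphi_s^2+\sb_s\psi_s^2)(x)\\
&\le Cs^{C\eta}\,t^{-2}(s/t)^{d/2-1-4/9}\le Cs^{C\eta-\zeta/18}\,t^{-2}.
\end{align*}
Choose $\eta$ small compared with $\zeta$. Lemma~\ref{ES} and \eqref{hydro} then give $P_kA_t(0)-\E F\prec t^{-1-c}$ for some $c>0$. Taking expectations shows that $\E F$ may be replaced by $a(t)$.

For $w\ge k$, translation invariance and Minkowski's inequality give
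\[
\|P_wA_t(0)-a(t)\|_q\le\|P_kA_t(0)-a(t)\|_q .
\]
The same argument applies to $B$. Since $k\le t^{0.99}$, the theorem follows for small $c_0$.
\end{proof}

\section{Proofs of Theorem \ref{main}, Theorem \ref{near}, and Theorem \ref{occ}}

Place a marked particle of a specified type at the origin, and initialize the other sites as usual. We consider three rules for what happens when the marked particle collides.
\begin{description}
\item[Lifespan] The mark is lost in an annihilation and kept in a coalescence.
\item[Density] The mark is lost in an annihilation, and kept with probability $1/2$ in a coalescence.
\item[Tracer] A collision with a like particle leaves one unmarked particle. In a collision with an unlike particle, the marked particle is removed and the other one becomes marked.
\end{description}
Let $q(t)=(q_A(t),q_B(t))$ be the probabilities that the mark is on an $A$- or a $B$-particle at time $t$. Put $|q|=q_A+q_B$, which is nonincreasing.

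Suppose that the marked particle starts with type $A$. Under the lifespan rule, $q_A=\theta_A$. Under the density rule, $a(t)=pq_A(t)$. To see this, give each initial $A$-particle a label, keep one of the two labels at random in each coalescence, and use translation invariance. The statements for $B$ are symmetric.

The tracer rule describes two processes $\xi\le\xi'$ that use the same arrows and differ by one unit at one site. A site with values $(0,1)$ is a marked $A$-particle, and a site with values $(-1,0)$ is a marked $B$-particle. Changing an initial value from $-1$ to $1$ consists of two such unit changes. So Russo's formula and translation invariance give
\begin{equation}\label{russo}
(\partial_pa(t),-\partial_pb(t))=q^{A}(t)+q^{B}(t),
\end{equation}
where $q^A$ and $q^B$ belong to tracers of initial types $A$ and $B$. The formula holds in infinite volume, and these quantities are continuous in $p$, because the influence of distant sites at a fixed time is summable uniformly in $p$.

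Under each rule, the $A$-particles (marked or not) lie in $\bar A$ and the $B$-particles lie in $\bar B$. So the conclusion of Lemma~\ref{regular} holds for the marked system. By Lemma~\ref{couple}(a), the marked system is within $\ell^1$ distance $2$ of the original process. So Theorem~\ref{local} holds for it as well, with $2t^{-1-c_0}$ as the error.

Let $M(t)$ be the $2\times2$ sub-Markov generator obtained by applying the rule to collisions at the following rates. A marked $A$-particle meets $A$-particles at rate $2\gamma\lambda a(t)$ and $B$-particles at rate $\gamma\nu b(t)$. A marked $B$-particle meets $B$-particles at rate $2\gamma\mu b(t)$ and $A$-particles at rate $\gamma\nu a(t)$. Let $t_0=1$ and $t_{n+1}=t_n+t_n^{1-c_0/2}$. A bar over a function of time denotes its linear interpolation between these times.

\begin{lemma}\label{marked}
There are $c,C,t_*>0$ such that, for each rule and initial type, for all $p\in[0,1]$ and almost every $t\ge t_*$,
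\[
|\bar q(t)|\ge t^{-C},\qquad \bar q\,'(t)=\bar q(t)M(t)+O\big(t^{-1-c}|\bar q(t)|\big).
\]
\end{lemma}

\begin{proof}
Write $t=t_n$, $h=t_{n+1}-t_n$ and $q_n=q(t_n)$. We use the preceding lemmas with $s=t$. The marked system can be realized with free paths, since every particle that leaves a collision has the type of one that entered it. If the mark is present, it is within distance $t^2$ of the origin w.o.p.

We first claim that
\begin{equation}\label{crowd}
\P(\text{the mark is on a crowded particle at time }t)\le t^{-1/3}|q_{n-1}|+O(t^{-K}).
\end{equation}
Condition on a regular configuration at time $t-t^{2/d}\ge t_{n-1}$ in which the mark is present. The position of the mark is a martingale with unit jumps at bounded rate. So in the remaining time it moves a distance $\prec t^{1/d}$, as do all free paths. By (R1), only $\prec1$ particles start close enough to end within distance $\rho$ of the mark. Any two of their free paths end within distance $\rho$ of each other with probability at most $C\rho^d/t=Ct^{-1/2}$. This proves \eqref{crowd}.

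Now condition on a regular configuration at time $t$ with the mark on an uncrowded particle $x$. By Lemma~\ref{meet}, the component of $x$ has at most two vertices except with probability $\prec(h/t)^2$. It is a pair whose other member has type $j$ with probability $m_j(x)+\Op((h/t)^2)$. Use Lemma~\ref{meet}(b) with $u=t^{1-c_0}$. By Theorem~\ref{local} and a union bound over sites, w.o.p.
\[
m_A(x)=\gamma(\lambda_x+\lambda)h\,a(t)+\Op(ht^{-1-c_0/2}),
\]
and similarly for $m_B$. Together with \eqref{crowd}, this gives
\begin{equation}\label{rec}
q_{n+1}=q_n\big(I+hM(t)\big)+O\big(ht^{-1-c_0/3}|q_n|+t^{-1/3}|q_{n-1}|+t^{-K}\big).
\end{equation}
If we use (R2) in place of Theorem~\ref{local}, we obtain
\begin{equation}\label{low}
|q_{n+1}|\ge(1-C_1h/t)|q_n|-Ct^{-1/3}|q_{n-1}|-C_Kt^{-K}.
\end{equation}
This bound holds for every initial configuration with the mark at the origin, and $C_1$ does not depend on $K$.

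It remains to absorb the last two error terms in \eqref{rec}. Fix $K>3C_1+2$ and a large $n_0$. Suppose first that the origin starts in an otherwise empty ball, so large that $|q_{n_0+1}|\ge1/2$. Induction in \eqref{low} shows that $|q_{n+1}|\ge(1-2C_1h/t)|q_n|$ for all $n>n_0$. Indeed, the earlier instances of this inequality give
\[
|q_{n-1}|\le2|q_n|\quad\text{and}\quad |q_n|\ge\tfrac12(t_n/t_{n_0})^{-3C_1},
\]
which makes the last two terms of \eqref{low} total at most $C_1h|q_n|/t$.

From any initial configuration, such an empty ball is created by time $1$ with probability bounded below. To see this, list the nonzero sites of the ball in order of $\ell^1$ norm. Require an outward $A$-arrow and an outward $B$-arrow at each of them in turn, and no other arrows touching the ball. The Markov property now gives $|q(t)|\ge t^{-C}$ for large $t$, uniformly in $p$.

For large $T$, the interval $[T,2T]$ contains at least $cT^{c_0/2}$ of the times $t_n$. By the lower bound just proved, one of them satisfies $|q_{n-1}|\le2|q_n|$. By \eqref{low} with $K$ large, this inequality persists for all later $n$. So the whole error in \eqref{rec} is $O(ht^{-1-c_0/3}|q_n|)$ for large $n$.

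In particular, under the density rule this shows that $a$ and $b$ change by a factor $1+O(h/t)$ on $[t_n,t_{n+1}]$. The same is true of $|q|$ under every rule, and the lemma follows.
\end{proof}

The functions $a,b,\theta_A,\theta_B$ are monotone. So each equals its interpolation up to a factor $1+O(t^{-c})$, and it suffices to study the interpolations. We drop the bars. Use the time variable $r=\log t$, with a dot for $d/dr$, and put
\[
X=\gamma ta,\qquad Y=\gamma tb,\qquad (X_*,Y_*)=(\lambda,\mu)/\Lambda .
\]
Lemma~\ref{marked} gives, uniformly in $p\in(0,1)$,
\begin{equation}\label{XY}
\begin{aligned}
\dot X/X&=1-\lambda X-\nu Y+O(e^{-cr}),&\quad \dot\theta_A/\theta_A&=-\nu Y+O(e^{-cr}),\\
\dot Y/Y&=1-\mu Y-\nu X+O(e^{-cr}),& \dot\theta_B/\theta_B&=-\nu X+O(e^{-cr}).
\end{aligned}
\end{equation}
Define
\[
H=\mu X-\lambda Y,\qquad \chi=\log\frac{\mu X}{\lambda Y},\qquad \Omega=\partial_pH .
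\]
By \eqref{russo}, both $\partial_pX$ and $-\partial_pY$ are nonnegative. Also $\Omega$ is positive and continuous in $p$. Lemma~\ref{marked} for the tracer rule gives
\begin{align*}
\dot\Omega={}&\big[\mu(1-2\lambda X-\nu Y)+\lambda\nu Y\big]\partial_pX\\
&+\big[\lambda(1-2\mu Y-\nu X)+\mu\nu X\big](-\partial_pY)+O(e^{-cr}\Omega).
\end{align*}
At $(X_*,Y_*)$ the two brackets equal $\mu\kappa$ and $\lambda\kappa$. Therefore
\begin{equation}\label{Omega}
\dot\Omega/\Omega=\kappa+O\big(e^{-cr}+|X-X_*|+|Y-Y_*|\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We have $X,Y\le C$. For large $r$, \eqref{XY} shows that the derivative of $X+Y$ is at least $(X+Y)(\frac12-\nu(X+Y))$. With the lower bound in Lemma~\ref{marked}, this gives $X+Y\ge c$, uniformly in $p$ and large $r$. Next,
\begin{equation}\label{chi}
\dot\chi=H+O(e^{-cr}),\qquad H=(\mu X+\lambda Y)\tanh(\chi/2).
\end{equation}
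Hence there are constants $C_2$ and $r_*$ with the following property. If $\chi(r)>C_2e^{-cr}$ for some $r\ge r_*$, then from that time on $\dot\chi\ge c'\min(\chi,1)$, and so $\chi$ tends to $+\infty$ at least linearly. The symmetric statement holds if $\chi(r)<-C_2e^{-cr}$.

Let $\mathcal A$ and $\mathcal B$ be the sets of $p\in(0,1)$ for which these two alternatives occur. They are open and disjoint. Since $\chi$ is nondecreasing in $p$, the set $\mathcal A$ is closed upward and $\mathcal B$ is closed downward. Both are nonempty, because $\chi(r_*)$ tends to $+\infty$ as $p\to1$ and to $-\infty$ as $p\to0$. So their complement $\mathcal C$ in $(0,1)$ is a nonempty compact interval.

If $p\in\mathcal A$, then $Y\le Ce^{-\chi}$ decays exponentially in $r$. Hence $1/X$ has derivative $\lambda-(1+O(e^{-cr}))/X$, which gives $X=1/\lambda+O(e^{-cr})$, with constants depending on $p$. Integrating the other three equations in \eqref{XY} gives (1). In the same way, (3) holds on $\mathcal B$.

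If $p\in\mathcal C$, then $|\chi|\le C_2e^{-cr}$. So $\dot X/X=1-\Lambda X/\lambda+O(e^{-cr})$, and
\begin{equation}\label{crit}
|X-X_*|+|Y-Y_*|\le Ce^{-cr}
\end{equation}
uniformly on $\mathcal C$. Integrating \eqref{XY} gives (2).

Finally, \eqref{Omega} and \eqref{crit} give $\Omega\ge ce^{\kappa r}$ uniformly on $\mathcal C$. Since $H$ is bounded, $\mathcal C$ has length at most $Ce^{-\kappa r}$ for every large $r$. It is therefore a single point $p_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{near}]
By \eqref{XY}, \eqref{Omega} and \eqref{crit}, at $p=p_c$ the limits
\[
K_0=\lim_{r\to\infty}e^{-\kappa r}\Omega,\qquad K_A=\lim_{r\to\infty}e^{\nu Y_*r}\theta_A
\]
exist and are positive. For $p\ne p_c$, let
\[
D(r)=|H(p,r)-H(p_c,r)|=\Big|\int_{p_c}^p\Omega(p',r)\,dp'\Big| .
\]
By monotonicity in $p$ and \eqref{crit}, every $p'$ between $p_c$ and $p$ satisfies
\begin{equation}\label{between}
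|X(p',r)-X_*|+|Y(p',r)-Y_*|\le C(D(r)+e^{-cr}).
\end{equation}
Integrating \eqref{Omega} over $p'$ gives $\dot D/D=\kappa+O(D+e^{-cr})$.

Fix a small $\delta>0$ and a large $r_1$. Let $r_\delta$ be the first time after $r_1$ at which $D=\delta$. For $p$ near $p_c$ we have $\dot D\ge\kappa D/2$ on $[r_1,r_\delta]$. So $r_\delta$ is finite and $\int_{r_1}^{r_\delta}D\le2\delta/\kappa$. Also $r_\delta\to\infty$ as $p\to p_c$.

As $p\to p_c$, we have $D(r_1)/|p-p_c|\to\Omega(p_c,r_1)$, and $\theta_A$ at time $r_1$ converges to its critical value. Integrate the equations for $D$ and $\theta_A$ from $r_1$ to $r_\delta$, using \eqref{between}. Since $r_1$ may be taken arbitrarily large, we obtain the following at time $r_\delta$, where $o(1)$ refers to $p\to p_c$ with $\delta$ fixed:
\begin{equation}\label{exit}
\begin{aligned}
K_0|p-p_c|e^{\kappa r_\delta}&=\delta\,(1+O(\delta)+o(1)),\\
\theta_A&=K_Ae^{-\nu Y_*r_\delta}(1+O(\delta)+o(1)),\\
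(X,Y)&=(X_*,Y_*)+O(\delta)+o(1),\\
H&=\pm\delta+o(1).
\end{aligned}
\end{equation}
The sign is that of $p-p_c$.

Let $p>p_c$. After time $r_\delta$, the function $\chi$ is at least $c\delta$ and increases to infinity. Since $H=\lambda Y(e^\chi-1)$, equation \eqref{chi} gives
\[
\frac d{dr}\log(1-e^{-\chi})=\lambda Y+O(e^{-cr}/\delta).
\]
Comparing with \eqref{XY}, we see that $\theta_A\cdot(1-e^{-\chi})^{\nu/\lambda}$ changes by a factor $1+o(1)$ on $[r_\delta,\infty)$. Now use \eqref{exit} together with the identities
\[
1-e^{-\chi}=\frac H{\mu X},\qquad \mu X_*=\kappa,\qquad \nu Y_*=\frac{\kappa\nu}\lambda .
\]
The powers of $e^{r_\delta}$ cancel, and
\[
\theta_A(\infty)=K_A\Big(\frac{K_0(p-p_c)}\kappa\Big)^{\nu/\lambda}(1+O(\delta)+o(1)).
\]
Letting $\delta\to0$ proves the first claim. The claim for $\theta_B$ is symmetric.

For the scaling limit, put $r_p=\log t_p$. The functions $r\mapsto(X,Y)(p,r_p+r)$ are uniformly bounded and Lipschitz. Any subsequential limit as $p\to p_c\pm$ is a solution on $\mathbb R$ of the equations for $X$ and $Y$ in \eqref{XY} without error terms. For such a solution, $\dot H=H(1-\lambda X-\mu Y)$. By \eqref{exit}, which holds for every small $\delta$, the limit tends to $(X_*,Y_*)$ as $r\to-\infty$, with $H\sim\pm e^{\kappa r}$.

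The fixed point $(X_*,Y_*)$ is a saddle with eigenvalues $\kappa$ and $-1$, and its stable line is $\{H=0\}$. So the limit lies on the unstable manifold. The sign of $H$ selects the branch, and the asymptotics of $H$ fix the time shift. The limit is therefore unique. Substituting $z=e^r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{occ}]
The statements for fixed $p$ follow by integrating Theorem~\ref{main}, since $1-\mu\nu/\Lambda=\lambda^2/\Lambda$.

Let $p\uparrow p_c$ and fix a small $\delta$. By \eqref{exit}, $r_\delta-r_p$ is bounded. By \eqref{between}, the integral of $|X-X_*|+|Y-Y_*|$ up to time $r_\delta$ is bounded uniformly in $p$. At time $r_\delta$ we have $\chi\le-c\delta$. So the argument for $\mathcal B$ in the proof of Theorem~\ref{main} gives
\[
X+|Y-1/\mu|\le Ce^{-c(r-r_\delta)}\qquad(r\ge r_\delta),
\]
with constants that depend on $\delta$ but not on $p$. Thus $\gamma\E V_\infty=X_*r_p+O(1)$. Since $X_*/\kappa=1/\mu$, this proves the claim for $V_\infty$.

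The same bounds and \eqref{XY} give
\[
t_p^{\mu\nu/\Lambda}\theta_A(zt_p)\le C\min\big(z^{-\mu\nu/\Lambda},z^{-\nu/\mu}\big).
\]
The right side is integrable on $(0,\infty)$. For each $z$, the left side has a positive limit as $p\uparrow p_c$. This follows from \eqref{exit} with $\delta\to0$, the equation for $\theta_A$, and the locally uniform convergence of $Y$ in Theorem~\ref{near}. By dominated convergence, $\E W_\infty$ is asymptotic to a constant times $t_p^{\lambda^2/\Lambda}=(K_0(p_c-p))^{-\lambda/\mu}$.
\end{proof}

\end{document}
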